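# COHOMOLOGICAL FIELD THEORIES WITH SINGULAR SPECTRAL CURVES AND PENCILS OF FLAT CONNECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-adjoint pencil of flat connections on a disc, with a cyclic vector, unfolds to a Frobenius manifold. We study when the result extends to higher genus. We prove that a reduced plane curve germ is the spectral curve of a Frobenius manifold with a genus one potential if and only if it is smooth or *not* quasi-homogeneous. The obstruction is the class of the Hessian in the Tjurina algebra. We then construct Cohomological Field Theories in all genera for large classes of singular curves. For large $m$, a general union of $m$ transversal smooth branches carries such a theory, while a union of $m$ lines never does. Every reduced plane curve germ is a union of branches of the spectral curve of some theory. In particular, a generically semisimple theory need not be of type $A_2$ at a general point of its discriminant.

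## 0. Introduction and plan of the paper

Formal Frobenius manifolds are the algebras over the genus zero part of the modular operad $H_*(\overline M_{g,n})$ [KM]. Losev and Manin [LM1] found a parallel description of the solutions to the Commutativity Equations $d\mathcal B\wedge d\mathcal B=0$, or pencils of flat connections. A pencil with a primitive vector produces a solution to the Associativity Equations ([Lo], [LM2]). The next question is which of these solutions come from algebras over the whole modular operad, that is, from Cohomological Field Theories (CohFTs).

At a semisimple point all of them do, by Givental [Gi2] and Teleman [Te]. The problem is to extend the theory across the discriminant.

This has been studied in the case where, at a general point of the discriminant, only two eigenvalues of the multiplication meet, along a curve $p^2=t^k$. Hertling [He, Theorem 6.3] proved that the genus one potential then extends exactly when $k=1$, which is the type $A_2$. Milanov [Mi] extended the higher genus potentials of singularity theory, and Janda [Ja, §3.4] constructed a CohFT near any point of type $A_2$. It is stated in [Ja, §2.2] that no more than two eigenvalues can meet at a smooth point of the discriminant. This would force every generically semisimple CohFT to be of type $A_2$ there. We show that there are many other theories.

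Let $C$ be a reduced plane curve germ $P(p,t)=0$, where $P$ is a Weierstrass polynomial of degree $m\ge2$ in $p$. We call $C$ *quasi-homogeneous* if $P\in(P_p,P_t)$; by [Sa], this agrees with the usual notion. Put
$$H=P_{pp}P_{tt}-P_{pt}^2,\qquad \mathfrak m=(p,t).$$
Spectral curves are defined in 1.2.

**Theorem A.** *$C$ is a spectral curve of a Frobenius manifold having a genus one potential if and only if $C$ is smooth or not quasi-homogeneous.*

**Theorem B.** *For every $c$ there is an $m_0$ with the following property. Let $m\ge m_0$ and $P\in\mathfrak m^m$. Assume that*

*(i) $\operatorname{ord}_tP_p(p_i(t),t)\le m+c$ for every root $p_i(t)$ of $P$;*

*(ii) $H\in\mathfrak m^{m-c}\cdot(P,P_p,P_t)$.*

*Then $C$ is a spectral curve of a CohFT with flat identity.*

**Corollary C.** *a) Let $P=P_m+P_{m+1}+\dots$, where the form $P_m$ is reduced and $P_{m+1}$ is not in its Jacobian ideal. For large $m$, the curve $P=0$ is a spectral curve of a CohFT. Its tangent cone is not.*

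*b) Every reduced plane curve germ is a union of branches of a spectral curve of a CohFT.*

*c) For large $N$, the curve $p(p-t^5)(p^N-t^N)=0$ is a spectral curve of a convergent CohFT of rank $m=N+2$. Its discriminant locus is a smooth hypersurface, at every point of which the Frobenius algebra is $\mathbf C[p]/(p^m)$.*

Theorem A is a complete criterion, but in genus $\ge2$ we obtain only a sufficient condition. No Euler field is assumed or constructed.

In §1 we construct, unfold and twist pencils with a given spectral curve. In §2 we calculate the polar part of the genus one potential and prove Theorem A; one identity is checked in the Appendix. In §3 we prove Theorem B. The Givental–Teleman classes with few repeated arguments are regular by an estimate, and those with many repeated arguments are regular for a topological reason. Corollary C is deduced in §4.

## §1. Pencils and their spectral curves

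**1.1. Notation.** We work with formal series over $\mathbf C$ until 4.3. Put $\mathcal O=\mathbf C[[t]]$ and $\mathcal O_C=\mathcal O[p]/(P)$. Let $p_1,\dots,p_m$ be the roots of $P$, and $J_i=P_p(p_i,t)$. Fix a finite Galois extension $\mathcal K$ of $\mathbf C((t))$ containing all $p_i$ and $J_i^{1/2}$.

A meromorphic function $f$ on $C$ is identified with the collection of its values $f_i\in\mathcal K$. A prime means $d/dt$. Put
$$\mathcal D=P_p^{-1}\mathcal O_C .$$
By Euler's description of the inverse different,
$$(r_i)\in\mathcal D\iff \sum_ir_if_i\in\mathcal O\ \text{ for all } f\in\mathcal O_C. \tag{1.1}$$

Our Frobenius manifolds are purely even, with multiplication $\circ$, metric $\eta$ and flat identity $e$. Flat coordinates identify their tangent spaces with one vector space $F$. A star denotes the adjoint with respect to $\eta$. An operator series $\Gamma(z)$ is *symplectic* if $\Gamma^*(-z)\Gamma(z)=1$.

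**1.2. Definition.** *$C$ is a spectral curve of an $m$-dimensional Frobenius manifold $M$ if there is an arc $x(t)$ through the origin such that the operator $A(t)=x'(t)\circ$ has characteristic polynomial $P$, and $e$ is a cyclic vector for $A(0)$. A spectral curve of a CohFT is one of its Frobenius manifold.*

Complete $t$ to coordinates $(t,s)$ in which the arc is $s=0$. Over $\mathcal K[[s]]$ the multiplication is semisimple. We denote the idempotents by $\epsilon_i$, the dual closed forms by $du_i$, and put $\Delta_i=\eta(\epsilon_i,\epsilon_i)^{-1}$. An object defined over $\mathcal K[[s]]$ is *regular* if its flat components lie in $\mathbf C[[t,s]]$.

The following statement is a simple case of the constructions in [Lo], [LM2] and [HM].

**1.3. Proposition.** *Let $A(t)$ be a self-adjoint operator on $F\otimes\mathcal O$ with characteristic polynomial $P$, and let $e\in F$ be cyclic for $A(0)$. Then $A$ comes from an arc in a Frobenius manifold as in 1.2.*

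**Proof.** Put $s_1=t$ and $s=(s_0,s_2,\dots,s_{m-1})$, and write $\partial_k=\partial/\partial s_k$. Consider the system
$$\partial_k\mathcal B=(\partial_t\mathcal B)^k,\qquad \mathcal B|_{s=0}=\int_0^tA\,dt. \tag{1.2}$$
We keep the letter $A$ for $\partial_t\mathcal B$. The system is compatible, because it gives
$$\partial_l(A^k)=\sum_{i<k,\ j<l}A^{i+j}A'A^{k+l-2-i-j},$$
which is symmetric in $k$ and $l$. Its solution is self-adjoint and satisfies $d\mathcal B\wedge d\mathcal B=0$.

The vectors $\partial_k(\mathcal Be)=A^ke$ form a basis, so we may take $x=\mathcal Be$ as flat coordinates. Define $v\circ=\partial_v\mathcal B$. This is the unique operator in the algebra generated by $A$ which sends $e$ to $v$. The product is therefore commutative and associative. The tensor $\eta(v\circ v_1,v_2)=\partial_v\eta(\mathcal Bv_1,v_2)$ is symmetric and has a symmetric derivative, so it admits a potential. ∎

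For this manifold the eigenvalues of $A$ satisfy
$$\partial_ku_i=p_i^k,\qquad \partial_kp_i=(p_i^k)'. \tag{1.3}$$

**1.4. Kernels.** Along the arc, $F\otimes\mathcal O$ is a free $\mathcal O_C$-module of rank one. Units of $\mathcal O_C$ are squares. Hence by (1.1) we can identify this module with $\mathcal O_C$ in such a way that
$$\eta(f,g)=\sum_if_ig_i/J_i. \tag{1.4}$$
We write operators as matrices in an orthonormal eigenbasis of $A$. An $\mathcal O$-linear operator $V$ is a sum of operators $f\,\eta(g,\cdot)$, and so it has entries
$$V_{ij}=V(p_i,p_j)\,(J_iJ_j)^{-1/2}, \tag{1.5}$$
where $V(p,q)\in\mathcal O[p,q]$ is a polynomial, which we call its *kernel*. Self-adjoint operators are those given by symmetric kernels. The diagonal $(V_{ii})$ always lies in $\mathcal D$. Conversely, $f/P_p\in\mathcal D$ is the diagonal of the self-adjoint operator $V[f]$ with kernel $\frac12(f(p)+f(q))$.

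**1.5. The standard pencil.** For $0\le a<m$, let $e_a$ be the polynomial part of the expansion of $p^{a}(P/p^m)^{1/2}$ at $p=\infty$. Calculating (1.4) as a residue at infinity, we find $\eta(e_a,e_b)=\delta_{a+b,m-1}$. Declare this basis flat, let $A$ be multiplication by $p$, and put $e=e_0=1$. By 1.3, every $C$ is then a spectral curve of some Frobenius manifold.

Suppose that $P\in\mathfrak m^m$. Then $e_a\in\mathfrak m^a$ and $\operatorname{ord}_t\eta(Ae_a,e_b)\ge a+b+2-m$. Therefore the kernel of $A'$, which is
$$K=\sum_{a,b}\eta(Ae_a,e_b)'\,e_{m-1-a}(p)\,e_{m-1-b}(q),$$
belongs to $(p,q,t)^{m-1}$.

We will modify the pencil without changing $C$. The device is a form of the loop group action on pencils (cf. [SZ]).

**1.6. Lemma.** *Let $V_1,V_2,\dots$ be self-adjoint $\mathcal O$-linear operators. There is a symplectic series $\Gamma=\Gamma_0+\Gamma_1z+\dots$ with coefficients over $\mathcal O$, equal to $1$ at $t=0$, such that the substitution $\widetilde\Phi=\Gamma\Phi$ transforms*
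$$\Phi'=(z^{-1}A+zV_1+z^3V_2+\dots)\Phi \tag{1.6}$$
*into $\widetilde\Phi'=z^{-1}\widetilde A\widetilde\Phi$, where $\widetilde A=\Gamma_0A\Gamma_0^{-1}$.*

**Proof.** The fundamental solution over $\mathbf C((z))[[t]]$ with $\Phi|_{t=0}=1$ is symplectic. It factors uniquely as $\Gamma^{-1}\widetilde\Phi$, where $\Gamma$ contains only nonnegative powers of $z$ and $\widetilde\Phi-1$ only negative ones. By uniqueness, both factors are symplectic. Now $\widetilde\Phi'\widetilde\Phi^{-1}$ contains only negative powers of $z$, and by (1.6) its polar part is $z^{-1}\widetilde A$. ∎

We call $\widetilde A$ the *twist* of $A$ by $(V_k)$. It satisfies the hypotheses of 1.3 with the same $P$ and $e$.

**1.7. Formal solutions.** Let $\Psi$ be the matrix of orthonormal eigenvectors of $A$. Put $U'=\operatorname{diag}(p_i)$ and
$$L=-\Psi^{-1}\Psi'+zV_1+z^3V_2+\dots.$$
The matrix $-\Psi^{-1}\Psi'$ is skew, with entries $A'_{ij}/(p_i-p_j)$.

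We seek a solution of (1.6) in the form $\Psi(1+X)e^{D+U/z}$, with $X$ off-diagonal, $D$ diagonal, and both divisible by $z$. The equations are
$$D'=\operatorname{diag}(L+LX),\qquad [U',X]=z\,(X'+XD'+D'-L-LX). \tag{1.7}$$
They determine $X=\sum X_kz^k$ and $D'=\sum D_k'z^k$ recursively over $\mathcal K$. In particular,
$$D'_{1,i}=(V_1)_{ii}-\sum_{j\ne i}\frac{(A'_{ij})^2}{(p_i-p_j)^3}. \tag{1.8}$$
Multiplication by $\Gamma$ gives a formal solution for $\widetilde A$. This changes $D_1$ by the diagonal of $\Gamma_0^{-1}\Gamma_1$, which lies in $\mathcal D$.

## §2. Genus one

**2.1. Getzler's equation.** A *genus one potential* is a regular solution $G$ of Getzler's equation [Ge]. Every CohFT provides one. Write $G_n$ for the tensor of $n$-th derivatives in flat coordinates. The equation has the form
$$3G_2(v^2,v^2)-4G_2(v^3,v)=\Lambda(v), \tag{2.1}$$
where $\Lambda$ is a quartic form in $v$ which depends on $G_1$ affinely, with regular coefficients.

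In the semisimple case the solutions are given by the formula of [DZ] and [Gi1] (see also [Ja, §2.2]):
$$dG=\frac1{48}\sum_id\log\Delta_i+\frac12\sum_i\rho_i\,du_i,\qquad d\rho_i=\sum_{j\neq i}\gamma_{ij}^2\,(du_j-du_i), \tag{2.2}$$
where $\gamma_{ij}$ are the rotation coefficients. There are no other solutions. Indeed, the polarization of (2.1), evaluated on idempotents, expresses $G_2$ through $G_1$, and (2.2) already contains $m$ constants of integration. Along the arc, $\gamma_{ij}=\pm A'_{ij}/(p_i-p_j)^2$, so $\rho_i'$ is the expression (1.8) with $V_1=0$.

Let $r_i$ be the restriction of $dG(\epsilon_i)$ to the arc. Its derivative $r'$ is a meromorphic function on $C$, independent of the constants of integration.

**2.2. Lemma.** *A genus one potential exists if and only if $r'$ is the derivative of an element of $\mathcal D$.*

**Proof.** By (1.1), the condition says that the constants can be chosen so that $G_1$ is regular along the arc. We show that all $G_n$ are then regular along the arc, following Getzler's reconstruction argument. This implies that $dG$ is regular.

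Let $n\ge2$ and assume the claim for smaller $n$. Fix $n-2$ flat arguments of $G_n$. The class of $G_n$ in $\mathcal K/\mathcal O$ is a symmetric $\mathcal O$-bilinear form $\Pi$ in the two remaining arguments, which we regard as elements of $\mathcal O_C$. Differentiating and polarizing (2.1), we get
$$\Pi(ab,cd)+\Pi(ac,bd)+\Pi(ad,bc)=\Pi(abc,d)+\Pi(abd,c)+\Pi(acd,b)+\Pi(bcd,a).$$
The choice $a=b=c=1$ gives $\Pi(1,\cdot)=0$. Also $\Pi(p,\cdot)=0$, because $p$ is the velocity of the arc.

Fix $l\ge2$ and put $x_i=\Pi(p^i,p^{l-i})$. The choice $(p^i,p^{l-2-i},p,p)$ gives $x_{i+2}-2x_{i+1}+x_i=x_2$. Hence $x_i=\binom i2x_2$. Since $x_l=0$, all $x_i$ vanish. ∎

For a series $f(p,t)$, let $\delta(f)$ be the restriction to $C$ of $P_p^{-1}\partial_p(f/P_p)$. Since $p_i'=-P_t/P_p$, we have
$$\delta(fP)=\frac f{P_p},\qquad \delta(fP_p)=\frac{f_p}{P_p},\qquad \delta(fP_t)=\frac{f_t}{P_p}-\Big(\frac f{P_p}\Big)'. \tag{2.3}$$
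We write $\mathcal D'$ for the space of derivatives of elements of $\mathcal D$.

**2.3. Proposition.** *There is a polynomial $f_0\in\mathcal O[p]$ such that*
$$r'\equiv\frac1{48}\,\delta(H)+\frac{f_0}{P_p}\pmod{\mathcal D'}. \tag{2.4}$$
*If $P\in\mathfrak m^m$ and the pencil is the standard one, then we can take $f_0\in\mathfrak m^{m-4}$.*

Let $w$ and $\sigma_k$ be the functions on $C$ with values $p_i'$ and $\sum_{j\ne i}(p_i-p_j)^{-k}$. We need the following identity, proved in the Appendix.

**2.3.1. Technical Lemma.**
$$-\frac12w^2\sigma_3-\frac14w\sigma_2'-\frac1{24}\sigma_1''=\frac1{48}\delta(P_{pp}P_{tt}+2P_{pt}^2)+\frac1{24}\Big(\frac{P_{ppt}}{P_p}\Big)'-\frac1{16}\frac{P_{pptt}}{P_p}.$$

**2.3.2. Proof of Proposition 2.3.** We treat the two terms of (2.2) in turn.

Up to a regular unit, $\prod\Delta_i$ is the discriminant of the operator $\partial_t\circ$. Let $v$ be a flat vector field, with eigenvalues $v_i$. By potentiality, along the arc $\partial_vp_i-v_i'$ is an element of $\mathcal O_C$. Moreover, $\sum_{i\ne j}(f_i-f_j)/(p_i-p_j)\in\mathcal O$ for every $f\in\mathcal O_C$. Apply this fact to that element, and apply its $t$-derivative to $v$. Modulo $\mathcal O$ we obtain
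$$\partial_v\log\prod\Delta_i\equiv\sum_{i\ne j}\frac{v_i'-v_j'}{p_i-p_j}\equiv-2\sum_iv_i\,\sigma_{1,i}'.$$
By (1.1), the first term of (2.2) contributes $-\frac1{24}\sigma_1''$ to $r'$, modulo $\mathcal D'$.

Now let $K$ be a symmetric kernel of $A'$. Since $A'_{ii}=p_i'$, the polynomial $k(p)=K(p,p)+P_t(p)$ is divisible by $P$. Subtracting $\frac12(k(p)+k(q))$ from $K$, we may assume that $K(p,p)=-P_t(p)$. There are then symmetric polynomials $Y$ and $Z$ with
$$K=-\tfrac12\big(P_t(p)+P_t(q)\big)+(p-q)^2Y,\qquad K^2=P_t(p)P_t(q)+(p-q)^2Z.$$
On the diagonal, $Z(p,p)=\frac14P_{pt}^2-2P_t\,Y(p,p)$. By (1.5) and (1.8),
$$-\rho_i'=\sum_{j\ne i}\frac{p_i'p_j'}{(p_i-p_j)^3}+\sum_{j\ne i}\frac{Z(p_i,p_j)}{(p_i-p_j)J_iJ_j}.$$

The first sum equals $w^2\sigma_3+\frac12w\sigma_2'$. For the second, let $Z^\circ(p)\in\mathcal O[p]$ be the sum of the finite residues in $q$ of $Z(p,q)/((p-q)P(q))$. When $p=p_i$, the residue at $q=p_i$ is $-\frac12\partial_p(Z(p,p)/P_p)$. So the second sum equals $Z^\circ/P_p+\frac12\delta(Z(p,p))$.

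Adding the contributions and using 2.3.1 and (2.3), we get (2.4) with
$$f_0=-\tfrac12Z^\circ-\tfrac1{16}P_{pptt}+\tfrac12\partial_tY(p,p).$$
For the standard pencil with $P\in\mathfrak m^m$, the orders of $K$, $Y$, $Z$ and $Z^\circ$ are at least $m-1$, $m-3$, $2m-4$ and $m-4$ respectively, by 1.5. ∎

**2.4. Proof of Theorem A.** We use standard properties of the Grothendieck residue [GH, Ch. 5]. If $C$ is singular, the residue of $H$ with respect to $(P_p,P_t)$ is the Milnor number $\mu>0$. The class of $H$ spans the socle of the Milnor algebra, so it belongs to every nonzero ideal of that algebra.

*Necessity.* Let $C$ be singular, with $P=aP_t+bP_p$. Choose a series $f$ with $f_p=a$. On $C$ we have $f'=f_t+b\in\mathcal O_C$. Consider the functional
$$\ell(\varphi)=\operatorname{Res}_{t=0}\sum_if_i\varphi_i\,dt.$$
It vanishes on $\mathcal D$ by (1.1), and on $\mathcal D'$ by integration by parts.

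We have $f\delta(H)=\delta(fH)-aH/P_p^2$. The sum of the values of $\delta(fH)$ is the total residue of $fH\,dp/P^2$, so it lies in $\mathcal O$. By the transformation law for residues,
$$\ell(\delta(H))=-\operatorname{Res}\begin{bmatrix}aH\,dp\wedge dt\\ P,\ P_p\end{bmatrix}=-\operatorname{Res}\begin{bmatrix}H\,dp\wedge dt\\ P_t,\ P_p\end{bmatrix}=\mu .$$
Thus $\ell(r')=\mu/48\ne0$. By 2.2, no genus one potential exists.

*Sufficiency.* If $C$ is smooth, or if $P\notin(P_p,P_t)$, we can write $H=h_0P+h_1P_p+h_2P_t$. Start with the standard pencil. By (2.3) and (2.4),
$$r'\equiv\frac{f_1}{P_p}\pmod{\mathcal D'},\qquad f_1=f_0+\frac1{48}\big(h_0+\partial_ph_1+\partial_th_2\big). \tag{2.5}$$
Twist it by $V_1=-2V[f_1]$ and arbitrary $V_2,V_3,\dots$. By 1.7, this adds $-2f_1/P_p$ to $\rho'$, modulo $\mathcal D'$. By 2.3.2, the contribution of the first term of (2.2) depends only on $P$, modulo $\mathcal D'$. So $r'\in\mathcal D'$ for the twisted pencil. Apply 1.3 and 2.2. ∎

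## §3. All genera

**3.1. The Givental–Teleman classes.** We recall what we need from [Gi2], [Te] and [PPZ, §2]; see also [Ja, §3.2]. These statements are algebraic identities and hold over $\mathcal K[[s]]$.

Let $R=1+R_1z+\dots$ be a symplectic series such that the vectors $S_i=R(\Delta_i^{1/2}\epsilon_i)$ satisfy
$$z\,\partial_v(S_ie^{u_i/z})=v\circ S_ie^{u_i/z}.$$
Such a series is obtained by successive integration of closed forms, and a solution along the arc extends uniquely to $\mathcal K[[s]]$. Let $\omega$ be the topological theory whose only nonzero values on idempotents are $\omega_{g,n}(\epsilon_i,\dots,\epsilon_i)=\Delta_i^{g-1}$. Put
$$T=z(e-R^{-1}e),\qquad \Omega=RT\omega .$$

The translation $T$ adds any number of markings carrying $T(\psi)$ and then forgets them. The series $R$ acts by a sum over stable graphs, with $R^{-1}(\psi)$ on the legs and
$$\frac{\eta^{-1}-\big(R^{-1}(\psi')\otimes R^{-1}(\psi'')\big)\eta^{-1}}{\psi'+\psi''}$$
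on the edges. This is a left action of the group of symplectic series with constant term $1$.

Then $\Omega$ is a CohFT with identity $e$ and product $\circ$, and
$$\partial_v\Omega_{g,n}=\pi_*\Omega_{g,n+1}(\dots,v). \tag{3.1}$$
The form $\int\Omega_{1,1}$ is given by (2.2), with $\rho_i=(R_1)_{ii}$. To prove Theorem B it suffices to make all $\Om_{g,n}$ regular. Their values at the origin then form a CohFT, whose Frobenius manifold is $M$ by (3.1).

**3.2. Orders.** Assume from now on the hypotheses of Theorem B. The word "bounded" will always mean bounded in terms of $c$ alone.

The *order* of an element of $\mathcal K[[s]]$ is the infimum of the $t$-orders of its Taylor coefficients. We call a series $\sum f_kz^k$ *tame* if $\operatorname{ord}f_k\ge-\alpha k$ for all $k$. Here $\alpha\ge2$ is a bounded integer, which we will enlarge finitely many times. Tame series form a ring.

Along the arc, condition (i) and $P\in\mathfrak m^m$ give
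$$\operatorname{ord}p_i\ge1,\qquad 1\le\operatorname{ord}(p_i-p_j)\le c+2,\qquad m-1\le\operatorname{ord}J_i\le m+c. \tag{3.2}$$
On a manifold constructed as in 1.3, equations (1.3) preserve the first inequality. They also show that $\partial_k\log(p_i-p_j)$ has order $\ge0$. Hence $p_i-p_j$, $J_i=\prod_{j\ne i}(p_i-p_j)$ and $\Delta_i$ are powers of $t$ times units of the ring of elements of order $\ge0$. The estimates (3.2) therefore hold over $\mathcal K[[s]]$, and $\operatorname{ord}\Delta_i=\operatorname{ord}J_i$. The idempotent components of a regular vector field have order $\ge0$.

**3.3. Choice of the pencil.** Start with the standard pencil and take $V_1$ as in 2.4. By (ii) and 2.3, we can arrange that the values of $f_1$ have order at least $m$ minus a bounded quantity. The kernel $K$ has the same property, by 1.5. By (1.5) and (3.2), the entries of $V_1$ and of $\Psi^{-1}\Psi'$ have poles of bounded order.

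We choose the other $V_k$ so that $D$ in 1.7 contains no logarithms. For $D_1$ this already holds, since $r'\in\mathcal D'$ after the twist.

Let $k\ge2$. By (1.7), $D'_{2k-1}$ is the diagonal of $V_k$ plus terms involving only the earlier operators. First put $V_k=0$, and let $a_i$ be the coefficient of $t^{-1}$ in $D'_{2k-1,i}$. The numbers $a_i$ are constant on each branch of $C$. Their sum is zero, because
$$\big(\log\det(1+X)+\operatorname{tr}D\big)'=\operatorname{tr}L$$
is regular. By (1.1), it follows that $(a_i/t)=f_k/P_p$ for some $f_k\in\mathcal O_C$, whose values have order at least $m-2$. Now take $V_k=-V[f_k]$. This removes the residues, and the entries of $V_k$ have poles of bounded order, uniformly in $k$.

For any choice of primitives, put $W=(1+X)e^D$. The matrix $E=W^{\mathsf T}(-z)W(z)$ satisfies $zE'=[U',E]$, so it is constant and diagonal. We may therefore take
$$D(z)+D(-z)=-\log\big((1+X(-z))^{\mathsf T}(1+X(z))\big),$$
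which makes $W$ symplectic. We choose the constants in $D_1$ so that $r\in\mathcal D$ for the twisted pencil, and take the remaining odd $D_k$ without constant terms. All these choices are Galois equivariant.

Let $-c_1$, with $c_1\ge1$, be a lower bound for the orders of all coefficients of $L$. Induction in (1.7) gives
$$\operatorname{ord}X_k\ge2c_1-\alpha k,\qquad \operatorname{ord}D_k'\ge c_1-\alpha k,$$
as soon as $\alpha\ge3c_1+c+2$. Thus $W$ is tame.

Let $M$ be the manifold obtained from the twisted pencil by 1.3; we again write $A$ for its operator $\partial_t\circ$. Let $R$ be the solution whose vectors $S_i$ restrict on the arc to the columns of $\Gamma\Psi W$. By Galois equivariance, $\Omega$ has coefficients in $\mathbf C((t))[[s]]$. Its genus one potential is regular by 2.2.

The factor $\Gamma$ can destroy tameness. The next statement restores it on the whole of $M$.

**3.4. Proposition.** *There is a regular symplectic series $\Theta=1+O(z)$ such that the matrix of $R^\flat=\Theta R$ in the idempotent basis is tame.*

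**Proof.** The operators $\nabla_k=z\partial_k+A^k$ commute. Put $\nabla=\nabla_1$. The system $\nabla_kv=\nabla^kv$ is therefore compatible. It can be written as
$$\partial_kv=z^{-1}(\nabla^k-A^k)v,$$
where no negative powers of $z$ occur. So it has a regular solution $v(z)$ equal to $\Gamma(-z)e$ on the arc.

Put $v_i=\eta(v,S_i)$. On the arc, $v_i=\sum_jJ_j^{-1/2}W_{ji}$, so $J_i^{1/2}v_i$ is tame there. Moreover,
$$\partial_kv_i=z^{-1}\big((z\partial_t+p_i)^k-p_i^k\big)v_i .$$
Give $t$ weight $1$ and $z$ weight $\alpha$. For $k\ge2$, a term of this operator containing $j\ge1$ factors $z\partial_t$ has weight at least $k-2+(\alpha-2)(j-1)\ge0$. For $k=0$ the operator vanishes. Hence $J_i^{1/2}v_i$ is tame over $\mathcal K[[s]]$.

Define $h(z):F\to\mathbf C^m$ by $h(f)=(\eta(\nabla^jv,f))_{0\le j<m}$. It is regular, and it is invertible because $e$ is cyclic. Put $\kappa=h(0)^{-1}h(z)$. In the orthonormal eigenbasis, the matrix of $\kappa R$ is $B(0)^{-1}B(z)$, where
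$$B_{ji}=(z\partial_t+p_i)^jv_i .$$

The entry $B_{ji}$ has weight at least $j-\frac12\operatorname{ord}J_i$. The matrix $B(0)$ is the Vandermonde matrix with its $i$-th column multiplied by $J_i^{-1/2}$ and by a unit. By Lagrange interpolation,
$$\operatorname{ord}\,(B(0)^{-1})_{lj}\ge m-1-j-\tfrac12\operatorname{ord}J_l .$$
So the entries of $\kappa R$ have weight at least $-c-1$. Since $\kappa R=1+O(z)$, it becomes tame after enlarging $\alpha$.

It follows that $\kappa(z)\kappa^*(-z)=(\kappa R)(z)\,(\kappa R)^*(-z)$ is both regular and tame. Take
$$\Theta=\big(\kappa(z)\kappa^*(-z)\big)^{-1/2}\kappa(z).$$
This series is regular and symplectic, and $\Theta R$ is tame. Passing to the idempotent basis multiplies the entries by $(\Delta_i/\Delta_j)^{\pm1/2}$, which costs one more bounded increase of $\alpha$. ∎

**3.5. An estimate.** Let $y\in F$ be a flat vector whose coordinates are new formal variables. We extend the notions of order and regularity to series in $y$. Let $\Omega^y$ be the translation of $\Omega$ by $zy$:
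$$\Omega^y_{g,n}(v_1,\dots,v_n)=\sum_{l\ge0}\frac1{l!}\,\pi_*\big(\psi_{n+1}\cdots\psi_{n+l}\,\Omega_{g,n+l}(v_1,\dots,v_n,y,\dots,y)\big).$$

The usual rules for translations remain valid for $zy$. Indeed, a rational component with $l$ added markings and at most two other special points has fewer than $l$ moduli, so it contributes zero. In particular, $\Omega^y$ satisfies the gluing axioms, and
$$\Omega^y=RT^y\omega,\qquad T^y=z\big(e-R^{-1}(e-y)\big).$$
The comparison formula for $\psi$-classes under forgetful maps, together with (3.1), gives
$$\pi_*\Omega^y_{g,n+1}(\dots,v-v\circ y)=\partial_v\Omega^y_{g,n},\qquad \pi_*\big(\psi_{n+1}\Omega^y_{g,n+1}(\dots,v)\big)=\partial_v^{(y)}\Omega^y_{g,n}, \tag{3.3}$$
where $\partial_v^{(y)}$ is the derivative in $y$. Put
$$\Omega^\flat=\Theta\,\Omega^y=R^\flat T^y\omega .$$
We write $p^j$ for the vector field $A^je$. The fields $p^0,\dots,p^{m-1}$ form a regular frame.

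**3.5.1. Lemma.** *There is a bounded $m_0$ with the following property. If $m\ge m_0$, $g\ge2$, and no value occurs more than $2g$ times among $j_1,\dots,j_n$, then $\Omega^\flat_{g,n}(p^{j_1},\dots,p^{j_n})$ is regular.*

**Proof.** We evaluate the sum over graphs in the idempotent basis. By the dilaton equation, the term $zy$ of $T^y$ multiplies each vertex by a power of the unit $1-y_i$. The series
$$R^{-1}(e-y)=(R^\flat)^{-1}\Theta(e-y)$$
is tame. So an added marking which raises the complex cohomological degree by $k$ contributes order at least $-\alpha k$. The other factors have the following orders.

- A leg with argument $p^j$ and class $\psi^k$ contributes at least $j-\alpha k$.
- An edge with class $\psi'^a\psi''^b$ contributes at least $m-1-\alpha(a+b+1)$.
- A vertex of genus $g'\ge1$ contributes at least $(m-1)(g'-1)$.
- A vertex of genus zero contributes at least $-(m-1)-(c+1)$.

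Since $g>0$, there are no more genus zero vertices than edges. So we can absorb $c+1$ into $\alpha$. The component in $H^{2k}$ then has order at least
$$(m-1)(g-1)+\sum_aj_a-\alpha k.$$
As $k\le3g-3+n$, this is at least
$$(m-1-3\alpha)(g-1)-\sum_a(\alpha-j_a).$$
By hypothesis, the last sum is at most $g\alpha(\alpha+1)\le2(g-1)\alpha(\alpha+1)$. We can take $m_0=1+3\alpha+2\alpha(\alpha+1)$. ∎

For the remaining arguments we use the description of the pure cohomology of $M_{g,n}$ by relative Künneth projectors, as in [PTY] and [CLP]. Let $\pi_a$ forget the marking $a$.

**3.6. Lemma.** *Let $g\ge2$, and let $I$ be a set of more than $2g$ markings. Suppose that $\Pi\in H^*(\overline M_{g,n})$ is invariant under permutations of $I$, pulls back to zero under all gluing maps, and satisfies*
$$\pi_{a*}\Pi=\pi_{a*}(\psi_a\Pi)=0\qquad\text{for all } a\in I.$$
*Then $\Pi=0$.*

**Proof.** It suffices to show that $\int\Pi\beta=0$ for every class $\beta\in H^k(\overline M_{g,n})$ invariant under permutations of $I$. By [De], the kernel of restriction to $M_{g,n}$ is spanned by Gysin images from the boundary. So the integral depends only on $\beta|_{M_{g,n}}$.

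The stack $M_{g,n}$ is open in the fibre power $\mathcal C^n$ of the universal curve over $M_g$. The class $\beta|_{M_{g,n}}$ has weight $k$, so it lifts to an invariant class in $W_kH^k(\mathcal C^n)$.

For each $a$, the relative Künneth projectors defined by $\psi_a/(2g-2)$ split $H^*(\mathcal C^n)$ into three summands. They respect weights, commute for different $a$, and are compatible with permutations. The first and third summands together form
$$\pi_a^*H^*(\mathcal C^{n-1})\oplus\psi_a\pi_a^*H^*(\mathcal C^{n-1}).$$
The intersection of the middle summands for all $a\in I$ is the cohomology of $\mathcal C^{n-|I|}$ with coefficients in $\mathbf V^{\otimes I}$, where $\mathbf V$ is the local system of first cohomology groups. By the sign rule, its invariant part has coefficients in $\Lambda^{|I|}\mathbf V=0$.

Hence on $M_{g,n}$ we have
$$\beta=\sum_{a\in I}(\pi_a^*\beta_a+\psi_a\pi_a^*\beta_a'),$$
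where $\beta_a$ and $\beta'_a$ are of lowest weight and therefore extend to $\overline M_{g,n-1}$. The projection formula finishes the proof. ∎

**3.7. Proof of Theorem B.** Let $m\ge m_0$. We use induction on $g$, and for fixed $g$ on $n$. By the *polar part* of a class we mean its image modulo regular classes. The gluing axioms and the inductive assumption imply that the polar part vanishes on the boundary.

In genus zero the cohomology is spanned by classes of strata [Ke]. In genus one the same is true of the even cohomology [Pe], and our classes are even. So for $g\le1$ the polar part of $\Omega_{g,n}$ is determined by its integral. By (3.1), this integral is the polar part of a derivative of the genus $g$ potential, which is regular. Thus $\Omega$ is regular in genus $\le1$, and so is $\Omega^y$.

Let $g\ge2$, and let $\Pi$ be the polar part of $\Omega^y_{g,n}$. By (3.3) and induction, $\pi_{a*}\Pi=\pi_{a*}(\psi_a\Pi)=0$ for every $a$. By 3.6, $\Pi(p^{j_1},\dots,p^{j_n})=0$ whenever some exponent occurs more than $2g$ times.

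In the graph sum for $\Omega^\flat=\Theta\Omega^y$, every graph with an edge gives a regular class, again by induction. So the polar part of $\Omega^\flat_{g,n}(v_1,\dots,v_n)$ is
$$\Pi\big(\Theta^{-1}(\psi_1)v_1,\dots,\Theta^{-1}(\psi_n)v_n\big).$$

Suppose that $\Pi\ne0$. In the lowest cohomological degree in which $\Pi$ is nonzero, the last expression equals $\Pi(v_1,\dots,v_n)$. By 3.5.1, it vanishes on all the remaining arguments $(p^{j_1},\dots,p^{j_n})$. This is a contradiction. Hence $\Omega^y$ is regular. Setting $y=0$, we conclude by 3.1. ∎

## §4. Proof of Corollary C

We denote by $\mathcal E=p\partial_p+t\partial_t$ the radial vector field.

**4.1. Ordinary multiple points.** In case a), condition (i) is clear. The Milnor algebra of $P_m$ is graded Gorenstein, with socle in degree $2m-4$. So there is a form $f$ of degree $m-5$ such that $-fP_{m+1}$ is congruent to the Hessian of $P_m$ modulo the Jacobian ideal of $P_m$.

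We have $mP-\mathcal EP\equiv-P_{m+1}\bmod\mathfrak m^{m+2}$. The Jacobian ideal of $P_m$ also contains all forms of degree greater than $2m-4$. Successive approximation now gives
$$H-f\,(mP-\mathcal EP)\in\mathfrak m^{m-3}(P_p,P_t).$$
Thus (ii) holds with $c=5$, and Theorem B applies. The tangent cone is excluded by Theorem A.

**4.2. Arbitrary branches.** Let a reduced germ be given. After a linear change of coordinates, it is defined by a Weierstrass polynomial $Q$ whose degree equals its multiplicity, and its tangent lines $p=\lambda t$ have $|\lambda|>1$. We also allow $Q=1$. Put
$$P=Q\cdot p\,(p-t^5)(p^N-t^N),\qquad m=\deg Q+N+2.$$
Condition (i) holds with a constant independent of $N$.

To check (ii), observe that a homogeneous vector field $\xi$ with coefficients of degree less than $N$, tangent to the $N+1$ lines $p(p^N-t^N)=0$, is a multiple of $\mathcal E$. Indeed, $\xi\wedge\mathcal E$ has degree at most $N$ and vanishes on these lines.

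We claim that $t^{N-6}P\notin(P_p,P_t)$. Otherwise $\xi P=t^{N-6}P$ for some vector field $\xi$, which is then tangent to every branch. By the observation, $\xi\equiv f\mathcal E\bmod\mathfrak m^N$. Comparing initial forms, we see that $f$ begins with $t^{N-6}/m$. But then, on the branch $p=t^5$,
$$\xi(p-t^5)=-\frac4m\,t^{N-1}+O(t^N)\ne0,$$
a contradiction.

Since $H$ spans the socle, we can now write $H=h_0P+\xi P$ for some vector field $\xi$ and some $h_0\in(t^{N-6})$. Then $\xi P\in\mathfrak m^{m+N-6}$. If the initial form of $\xi$ had degree less than $N-5$, it would annihilate the initial form of $P$. It would then be tangent to the lines, hence a multiple of $\mathcal E$. But a nonzero multiple of $\mathcal E$ does not annihilate that form. So the coefficients of $\xi$ lie in $\mathfrak m^{N-5}$.

Thus (ii) also holds with a constant independent of $N$. This proves b).

**4.3. Convergence.** Take $Q=1$. The substitution $(p,t)\mapsto(\sqrt{-1}\,p,\sqrt{-1}\,t)$ preserves every branch. Choose $h_0,h_1,h_2$ convergent and homogeneous for the corresponding $\mathbf Z/4$-grading.

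The system (1.6) with $V_k=0$ for $k\ge2$ is then invariant under $(t,z)\mapsto(\sqrt{-1}\,t,-z)$, up to conjugation by a constant diagonal matrix in the basis $(e_a)$. So the residue of $D_i'\,dt$ is an even series in $z$. Hence all the numbers $a_i$ in 3.3 vanish, and only $V_1$ is needed.

The factorization in 1.6 is now the Birkhoff factorization of a holomorphic loop close to $1$, so it converges. The solution of (1.2) converges by the Cauchy–Kovalevskaya theorem, applied to one variable $s_k$ at a time.

The product is semisimple on the product of a small annulus in $t$ with a small polydisc in $s$. All $\Omega_{g,n}$ are holomorphic there, and by 3.7 their Laurent expansions contain no negative powers of $t$. So they extend to one polydisc, independent of $g$ and $n$.

Finally, by 3.2 the discriminant of $A$ is a power of $t$ times a unit, and all $p_i$ vanish on $t=0$. As $e$ is cyclic, the algebra at every point of this hypersurface is $\mathbf C[p]/(p^m)$. This proves c). ∎

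**4.4. Remarks.** a) The theories of 4.3 show that the local description in [Ja, §2.2] requires an additional hypothesis, even for Frobenius manifolds which come from CohFTs. The results of [He, Theorem 6.3] and [Ja, §3.4], which assume the local type, are not affected.

b) The cancellation of poles established in 3.7 gives relations between tautological classes. In [Ja, §3.3], relations obtained in this way are identified with Pixton's relations by passing to a point of type $A_2$. The theories of 4.3 have no such points, so that argument does not apply to them. We do not know whether their relations follow from Pixton's.

## Appendix. Proof of the Technical Lemma

**A.1. Reduction to three coefficients.** In this Appendix, $a,b,c,d$ denote the first four derivatives of $P$ in $p$. At a root $p_i$ we have
$$\prod_{j\ne i}\Big(1+\frac h{p_i-p_j}\Big)=1+\frac b{2a}h+\frac c{6a}h^2+\frac d{24a}h^3+\dots.$$
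Newton's identities give
$$\sigma_1=\frac b{2a},\qquad \sigma_2=\frac{b^2}{4a^2}-\frac c{3a},\qquad \sigma_3=\frac{b^3}{8a^3}-\frac{bc}{4a^2}+\frac d{8a}.$$
Along $C$, the prime acts as $\partial_t+w\partial_p$, and $w'=-(P_{tt}+2a_tw+bw^2)/a$. Both sides of 2.3.1 thus become polynomials in $w$ of degree at most two. We compare their coefficients.

**A.2. The coefficient of $w^2$.** On the right it is zero. On the left it is
$$-\tfrac12\sigma_3-\tfrac14\partial_p\sigma_2-\tfrac1{24}\Big(\partial_p^2\sigma_1-\frac ba\,\partial_p\sigma_1\Big).$$
This vanishes, because
$$\partial_p\sigma_2=-\frac d{3a}+\frac{5bc}{6a^2}-\frac{b^3}{2a^3},\qquad \partial_p^2\sigma_1-\frac ba\,\partial_p\sigma_1=\frac d{2a}-\frac{2bc}{a^2}+\frac{3b^3}{2a^3}.$$

**A.3. The coefficient of $w$.** On the left it is
$$-\tfrac14\partial_t\sigma_2-\tfrac1{12}\Big(\partial_p\partial_t\sigma_1-\frac{a_t}a\,\partial_p\sigma_1\Big)=\frac{c_t}{24a}-\frac{bb_t}{24a^2}.$$
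On the right it is $\frac1{24}\partial_p(b_t/a)$, which is the same.

**A.4. The constant term.** On the left it is $-\frac1{24}\big(\partial_t^2\sigma_1-a^{-1}P_{tt}\,\partial_p\sigma_1\big)$. On the right it is
$$\tfrac1{48}\delta(bP_{tt}+2a_t^2)+\tfrac1{24}\partial_t(b_t/a)-\tfrac1{16}\,b_{tt}/a.$$
Both are equal to
$$-\frac{b_{tt}}{48a}+\frac{2a_tb_t+a_{tt}b+cP_{tt}}{48a^2}-\frac{2ba_t^2+b^2P_{tt}}{48a^3}.\qquad∎$$
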